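\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\dt[1]{\textbf{\emph{#1}}}
\newcommand\eml[1]{{\langle #1]}}
\newcommand\emr[1]{{[#1\rangle}}
\newcommand\emb[2]{\langle #1\,|\,#2\rangle}
\newcommand\hav{\mathbf{hav}}
\newcommand\skipc{\mathsf{skip}}
\newcommand\jall[4]{#1\mid #2 : #3 \overset{\forall}{\leadsto} #4}
\newcommand\jfw[4]{#1\mid #2 : #3 \overset{\exists}{\leadsto} #4}
\newcommand\jbw[4]{#1\mid #2 : #3 \overset{\exists\leftarrow}{\leadsto} #4}
\newcommand\cl{\mathrm{cl}}
\newcommand\Init{\mathit{Init}}
\newcommand\Fin{\mathit{Fin}}
\newcommand\Dom{\mathrm{Dom}}
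\newcommand\Cod{\mathrm{Cod}}
\newcommand\imp{\Rightarrow}

\title{The Algebra of Alignment Is Complete for $\forall\exists$ Entailment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refinement and possibilistic noninterference are $\forall\exists$ properties: each run of one
program must be matched by some run of another. They are usually proved by aligning the two runs
and appealing to specifications of their parts. BiKAT is an extension of Kleene algebra with tests
designed for such proofs. We show that it is complete for them. If a forward or backward simulation
judgment follows from finitely many such judgments in all relational models, then BiKAT with havoc
derives it, once the intermediate assertions of the premises are given names. With domain and
codomain operations no names are needed. Premises and conclusion may contain arbitrary loops.
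The entailment problem is decidable, and is EXPSPACE-complete. In contrast, no effective proof
system is complete for entailment between $\forall\forall$ judgments. Rules that traverse the runs
from left to right are not enough, because a proof may have to return to steps it has already
aligned. The main technical result is that the induction axioms of Kleene algebra can justify all
finite-state reasoning of this two-way kind.
\end{abstract}

\section{Introduction}\label{sec:intro}

Relational specifications come in two main kinds. A $\forall\forall$ judgment says that any two
terminating runs from related states end in related states. A $\forall\exists$ judgment says that
for each terminating run of the left program, the right program has a run that ends in a related
state. The second kind is commonly regarded as the harder one, since a proof has to construct the
right run.

Antonopoulos et al.~\cite{BiKAT} introduced BiKAT as a setting for both. It consists of Kleene
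algebra with tests (KAT), two embeddings for the left and right programs, and the law that left and
right actions commute. They derive rules for forward and backward simulation, and they show that a
true $\forall\exists$ judgment has an \emph{alignment witness} in the model. They leave open how much
of this can be \emph{proved}: whether their rules are complete, whether the axioms are complete for
relational models, and how projections or a three-run algebra should be axiomatized to support
$\forall\exists$ reasoning.

For a single program there is a definitive answer. KAT proves every Hoare triple that follows from
given triples in all relational models, and this entailment problem is
decidable~\cite{Cohen,KozenSmith,Kozen00}. The completeness theorems known for relational logics are
of other kinds. Cook completeness assumes an assertion language that can describe entire runs.
Alignment completeness, established for $\forall\forall$ and $\forall\exists$ logics by Nagasamudram,
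Banerjee and Naumann~\cite{NBN}, says that a logic reproduces every proof made with a product
automaton. Those authors propose \emph{entailment completeness} as a further criterion. We study
that criterion in the propositional setting of KAT, where primitive commands and assertions are
known only through the premises.

The outcome reverses the usual order of difficulty. Entailment between $\forall\forall$ judgments
has no complete effective calculus. Entailment between $\forall\exists$ judgments is decidable, and
the existing axioms of BiKAT are complete for it.

\paragraph{Contributions}
\begin{itemize}
\item We prove that BiKAT with havoc is complete, over relational models, for deriving forward and
backward simulation judgments from one-sided hypotheses (Theorem~\ref{thm:main}). Arbitrary
simulation premises reduce to these by naming intermediate assertions. Adding domain and codomain
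gives a finite axiomatization that is complete without this step (Theorem~\ref{thm:general}).
\item We prove that Kleene algebra is complete for hypotheses that describe a two-way alternating
automaton (Theorem~\ref{thm:token}). This is the core of the argument, and it does not assume
$*$-continuity.
\item We show that $\forall\exists$ entailment is EXPSPACE-complete (Theorem~\ref{thm:complexity}).
\item We show that the $\forall\forall$ analogue fails for every effective calculus
(Theorem~\ref{thm:undec}), and that the structural forward rules of~\cite{BiKAT} are incomplete
(Proposition~\ref{prop:stair}).
\end{itemize}

\paragraph{Outline}
Sect.~\ref{sec:examples} illustrates proofs that revisit the left run.
Sect.~\ref{sec:prelim} fixes notation and states the results we cite.
Sect.~\ref{sec:entail} defines entailment and states the completeness theorems.
Sect.~\ref{sec:token} develops two-way reasoning in Kleene algebra, and
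Sect.~\ref{sec:complete} applies it to BiKAT.
Sect.~\ref{sec:limits} gives the complexity and the negative results.
Sect.~\ref{sec:discuss} covers automation, related work and open problems.

\section{Examples of Two-Way Alignment}\label{sec:examples}

In this section $a$ is a left action, $b,b'$ are right actions, and capital letters are relations
between a left and a right state. The element $\top$ changes the right state arbitrarily. Right
actions and $\top$ commute with left actions and left tests. The forward judgment
$\jfw{c}{d}{P}{Q}$ is expressed by the inequality $P\,c\le c\,d\,Q\,\top$.

\begin{example}[Using a left step twice]\label{eg:twice}
Take the premises
\[
\jfw{a}{b}{P}{Q},\qquad \jfw{a}{\skipc}{\neg P'}{\neg Q},\qquad \jfw{a}{b'}{P'}{S}.
\]
The second says $\neg P'\,a\,Q=0$. Together they entail $\jfw{a}{b;b'}{P}{S}$:
\[
\begin{array}{lll}
P\,a & \le\; a\,b\,Q\,\top & \mbox{first premise}\\
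 & =\; b\,a\,Q\,\top & \mbox{commutation}\\
 & \le\; b\,P'\,a\,\top & \mbox{second premise}\\
 & \le\; b\,a\,b'\,S\,\top\,\top & \mbox{third premise}\\
 & =\; a\,b\,b'\,S\,\top & \mbox{commutation, $\top\top=\top$}
\end{array}
\]
The step $a$ is aligned with $b$. The proof then returns to the state before $a$ and aligns the
same step with $b'$. We show in Sect.~\ref{sec:stair} that left-to-right rules cannot do this.
\end{example}

\begin{example}[Three passes over a loop]\label{eg:loop}
Let $r,p$ be left tests, and assume
\[
P\,a\,\neg P=0,\quad p\,P\le b\,Q\,\top,\quad \neg Q\,a\,Q=0,\quad
r\,Q\le b'\,S\,\top,\quad S\,a\,\neg S=0 .
\]
Then $\jfw{r;a^*;p}{b;b'}{P}{S}$, because
\[
P\,r\,a^*p\;\le\; r\,a^*p\,P\;\le\; b\,r\,a^*p\,Q\,\top\;\le\; b\,r\,Q\,a^*p\,\top
\;\le\; b\,b'\,r\,S\,a^*p\,\top\;\le\; r\,a^*p\,b\,b'\,S\,\top .
\]
\end{example}

Both proofs move a \emph{token} along the left run. The token records what the right program has
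done so far and one fact about the current pair of states. In general it may change direction an
unbounded number of times, depending on the left run and on the witnesses supplied by the premises.

This is what makes completeness difficult. One would like to prove, by induction on a prefix $z$ of
the left run, statements such as $z\,Q\le z\,b'\,S\,\top$, and to use them several times in the
inductive step. But $z$ occurs on both sides, so the induction axioms of Kleene algebra do not
apply directly. Sect.~\ref{sec:token} supplies an induction that they do support.

\section{Preliminaries}\label{sec:prelim}

A \dt{Kleene algebra} is an idempotent semiring with an operation $*$ such that
$z^*=1+zz^*=1+z^*z$ and
\[
yz\le y\imp yz^*\le y,\qquad zy\le y\imp z^*y\le y .
\]
We write $z^+$ for $zz^*$, and we write products by juxtaposition or with a semicolon. A \dt{KAT}
also has a Boolean algebra of tests below $1$. Given finite sets of primitive tests and actions, an
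\dt{atom} is a conjunction containing each primitive test or its negation. A \dt{guarded string} is
a sequence $\pi_0a_1\pi_1\ldots a_n\pi_n$ of atoms and primitive actions, with $n\ge0$. Each KAT
expression $c$ denotes a regular set of guarded strings. In a relational model, $c$ relates two
states exactly when some path between them is labelled by one of these strings.

We rely on three published results.
\begin{itemize}
\item[(K1)] Regular expressions with the same language are equal in every Kleene
algebra~\cite{Kozen94}.
\item[(K2)] If every guarded string of $c$ is a guarded string of $c'$, then $c\le c'$ in every
KAT~\cite{KozenSmith}.
\item[(FF)] For each morphism $\varphi$ from $\Gamma^+$ to a finite semigroup there is an $h$ such
that every word has a factorization tree of height at most $h$. The leaves of the tree are letters.
Each inner node either has two children, or has children that all have the same idempotent image
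under $\varphi$~\cite{Simon}.
\end{itemize}

A \dt{BiKAT} is a KAT together with KAT homomorphisms $\eml{\_}$ and $\emr{\_}$ into it, from a left
and a right underlying KAT, that satisfy
\[
\mbox{(LRC)}\qquad \eml{x};\emr{y}=\emr{y};\eml{x}.
\]
Its tests are called \dt{bitests}, and $\emb{x}{y}$ abbreviates $\eml{x};\emr{y}$. It \dt{has havoc}
if the right underlying KAT has a greatest element $\hav$. We then put $\top=\emr{\hav}$. Thus
$1\le\top=\top\top$, every $\emr{y}$ is below $\top$, and $\top$ commutes with every $\eml{x}$.

The syntax has finite, disjoint sets of primitive left actions, left tests, right actions, right
tests, and bitests. Programs are KAT expressions over the primitives of their side. Assertions
$P,Q,R,S$ are Boolean combinations of all three kinds of primitive tests. A \dt{relational model}
interprets the left primitives over a set $\Sigma$, the right ones over a set $\Sigma'$, and the
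primitive bitests as subsets of $\Sigma\times\Sigma'$. The relations on $\Sigma\times\Sigma'$ form a
BiKAT with havoc, in which each embedding leaves the other component unchanged.

The \dt{$\forall\forall$}, \dt{forward} and \dt{backward} judgments have the following meanings, with
free state variables universally quantified.
\[
\begin{array}{ll}
\jall{c}{d}{P}{Q} & \sigma P\sigma'\land\sigma c\tau\land\sigma'd\tau'\;\imp\;\tau Q\tau'\\
\jfw{c}{d}{P}{Q} & \sigma P\sigma'\land\sigma c\tau\;\imp\;\exists\tau'.\ \sigma'd\tau'\land\tau Q\tau'\\
\jbw{c}{d}{P}{Q} & \sigma c\tau\land\tau Q\tau'\;\imp\;\exists\sigma'.\ \sigma P\sigma'\land\sigma'd\tau'
\end{array}
\]
A \dt{simulation judgment} is a forward or a backward one. Unfolding definitions shows that in a
relational model these are equivalent, respectively, to
\begin{equation}\label{eq:judg}
P;\eml{c}\le\emb{c}{d};Q;\top \qquad\mbox{and}\qquad \eml{c};Q\le\top;P;\emb{c}{d}.
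\end{equation}
In an arbitrary BiKAT with havoc we take (\ref{eq:judg}) as their meaning.

\section{Entailment}\label{sec:entail}

A set of premises \dt{entails} a judgment if the judgment holds in every relational model of the
premises. It \dt{derives} the judgment if the judgment holds in every BiKAT with havoc, under every
interpretation that satisfies the premises. The axioms are Horn formulas, so this is the same as
having a finite equational proof.

\begin{definition}\label{def:basic}
A \dt{basic hypothesis} has one of the following forms.
\[
\begin{array}{lll}
\mbox{(HL)} & P;\eml{a};\neg Q=0 & \mbox{$a$ a primitive left action or $1$}\\
\mbox{(HU)} & \emr{p;b;\neg p'}=0 & \mbox{$b$ a primitive right action, $p,p'$ right tests}\\
\mbox{(HF)} & P\le\emr{f};Q;\top & \mbox{$f$ any right program}\\
\mbox{(HB)} & Q\le\top;P;\emr{f} & \mbox{$f$ any right program}
\end{array}
\]
\end{definition}
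Form (HL) expresses $\jfw{a}{\skipc}{P}{Q}$, and (HU) is a unary Hoare triple. Forms (HF) and (HB)
are the forward and backward judgments for $\skipc\mid f$.

\begin{theorem}[completeness]\label{thm:main}
For a finite set $H$ of basic hypotheses and a simulation judgment $J$, the following are equivalent.
\begin{itemize}
\item[(a)] $H$ entails $J$.
\item[(b)] $J$ holds in every finite relational model of $H$.
\item[(c)] $H$ derives $J$.
\end{itemize}
\end{theorem}

The witness-completeness theorem of~\cite{BiKAT} uses the witness $P;\emb{c}{d};Q$. For this witness
two of the three validity conditions are immediate, and the third is equivalent to (\ref{eq:judg}).
So Theorem~\ref{thm:main} says that the witness conditions are provable whenever the judgment follows
from the hypotheses.

Now consider an arbitrary premise $\jfw{c}{f}{P}{Q}$. Take a nondeterministic automaton for $c$, of
linear size, with one initial state $\mathit{in}$ and one final state $\mathit{out}$. Its transitions
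are labelled by primitive actions or tests. Introduce a fresh bitest $B_s$ for each state $s$, and
replace the premise by
\begin{equation}\label{eq:names}
P;\neg B_{\mathit{in}}=0,\qquad
B_s;\eml{\ell};\neg B_{s'}=0\ \mbox{ for each }s\xrightarrow{\ell}s',\qquad
B_{\mathit{out}}\le\emr{f};Q;\top .
\end{equation}
These hypotheses are basic, since a test $\ell$ can be absorbed into the precondition. A backward
premise is replaced by the mirror image of (\ref{eq:names}):
\[
\neg B_{\mathit{out}};Q=0,\qquad
\neg B_s;\eml{\ell};B_{s'}=0\ \mbox{ for each }s\xrightarrow{\ell}s',\qquad
B_{\mathit{in}}\le\top;P;\emr{f}.
\]
We call this \dt{naming}, and write $\Phi^\sharp$ for the result of naming the simulation judgments
in a set $\Phi$. Names become definable in the presence of the domain and codomain operations
of~\cite{KAD}.

\begin{definition}
A \dt{modal BiKAT} is a BiKAT with havoc and with operations $\Dom,\Cod$ from elements to bitests,
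such that
\[
\begin{array}{l}
A;A'=0\;\iff\;\Cod(A);A'=0\;\iff\; A;\Dom(A')=0,\\[2pt]
P;\eml{x}\le\emb{x}{y};Q;\top\;\imp\;\Cod(P;\eml{x})\le\emr{y};Q;\top,\\[2pt]
\eml{x};Q\le\top;P;\emb{x}{y}\;\imp\;\Dom(\eml{x};Q)\le\top;P;\emr{y}.
\end{array}
\]
\end{definition}
Relational models are modal, with the usual domain and codomain of a relation.

\begin{theorem}[arbitrary premises]\label{thm:general}
Let $\Phi$ be a finite set of simulation judgments and hypotheses of form (HU), and let $J$ be a
simulation judgment. The following are equivalent.
\begin{itemize}
\item[(a)] $\Phi$ entails $J$.
\item[(b)] $\Phi^\sharp$ derives $J$.
\item[(c)] $J$ holds in every modal BiKAT, under every interpretation that satisfies $\Phi$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sorts}
The main definition in~\cite{BiKAT} uses one underlying KAT, and mentions two as a generalization.
Our derivations are valid in either case. A countermodel on $\Sigma,\Sigma'$ gives one in which both
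sides have the state space $\Sigma\times\Sigma'$, with each side acting on its own component.

What we do assume is that left and right primitives are interpreted independently. For simulation
premises this loses nothing if each forward precondition and each backward postcondition implies the
disjunction of the primitive bitests. In that case use the disjoint union of $\Sigma$ and $\Sigma'$,
and make the primitive bitests false outside $\Sigma\times\Sigma'$. The two copies of a symbol then
have a common interpretation, and the premises hold vacuously at the new pairs.
\end{remark}

\section{Two-Way Reasoning in Kleene Algebra}\label{sec:token}

\subsection{Token Systems}

Fix a finite alphabet $\Gamma$ and a finite set $T$ of \dt{tokens}. A \dt{token system} assigns to
each letter a set of \dt{clauses} $x\lhd C$, where $x\in\{0,1\}\times T$ and
$C\subseteq\{0,1\}\times T$. The numbers $0$ and $1$ refer to the two ends of the letter.

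A \dt{configuration} on a word $w=g_1\ldots g_n$, $n\ge1$, is an element of $\{0,\ldots,n\}\times T$.
The clauses of $g_i$ are read with positions $i-1$ and $i$ in place of $0$ and $1$. A set of
configurations is \dt{closed} if it contains $x$ whenever it contains all of $C$, for each such
clause $x\lhd C$. For $A,B\subseteq T$, let $\cl_w(A,B)$ be the least closed set containing
$\{0\}\times A$ and $\{n\}\times B$. This is the winning region of a player who chooses clauses and
wants to reach $A$ at the left end or $B$ at the right end, against an opponent who chooses members
of $C$.

Interpret each letter $g$ by an element $z_g$ of a Kleene algebra $K$, and each token by an element
of $K$ too. Inside an algebraic expression, a set of tokens stands for its sum. Put $(0,t)[z]=tz$ and
$(1,t)[z]=zt$. A clause $x\lhd C$ of $g$ is \dt{valid} if $x[z_g]\le\sum_{y\in C}y[z_g]$.

\begin{theorem}[token theorem]\label{thm:token}
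Suppose all clauses are valid in $K$. Let $c$ be a regular expression with language
$L\subseteq\Gamma^+$, and let $\Init,\Fin\subseteq T$. If
$\{0\}\times\Init\subseteq\cl_w(\emptyset,\Fin)$ for every $w\in L$, then
$\Init\cdot c\le c\cdot\Fin$ in $K$.
\end{theorem}

The proof describes the effect of a word by a finite summary. It then shows that the inequalities
expressing a summary are preserved by sums, products, and iteration of idempotents.

\subsection{Summaries and Types}

Let $\lambda_w(A,B)$ and $\rho_w(A,B)$ be the sets of tokens in $\cl_w(A,B)$ at the left and right
ends of $w$. Both functions are monotone, with $A\subseteq\lambda_w(A,B)$ and
$B\subseteq\rho_w(A,B)$. The pair $m_w=(\lambda_w,\rho_w)$ is the \dt{summary} of $w$. For summaries
$m,m'$ define the increasing sequence of \dt{stages}
\begin{equation}\label{eq:stages}
X_0=\emptyset,\qquad X_{k+1}=\rho_m(A,X_k)\cup\lambda_{m'}(X_k,B),
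\end{equation}
and let $\mu_{m,m'}(A,B)$ be its eventual value. This least fixed point is monotone in $A$ and $B$.

\begin{lemma}\label{lem:glue}
Let $X=\mu_{m_u,m_v}(A,B)$. Then $\cl_{uv}(A,B)$ has the tokens $X$ at the position between $u$ and
$v$. Its restrictions to $u$ and $v$ are $\cl_u(A,X)$ and $\cl_v(X,B)$.
\end{lemma}
\begin{proof}
Since $X$ is a fixed point of (\ref{eq:stages}), we have $\rho_u(A,X)=X=\lambda_v(X,B)$. So
$\cl_u(A,X)$ and $\cl_v(X,B)$ agree at their common position. Their union is closed and therefore
contains $\cl_{uv}(A,B)$.

Conversely, let $X'$ be the set of tokens of $\cl_{uv}(A,B)$ at that position. The two restrictions
are closed, so they contain $\cl_u(A,X')$ and $\cl_v(X',B)$. Hence
$\rho_u(A,X')\cup\lambda_v(X',B)\subseteq X'$, which gives $X\subseteq X'$. So the restrictions
contain $\cl_u(A,X)$ and $\cl_v(X,B)$.
\end{proof}

In particular $m_{uv}$ depends only on $m_u$ and $m_v$. The summaries of words thus form a finite
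semigroup, with
\begin{equation}\label{eq:mult}
\lambda_{mm'}(A,B)=\lambda_m(A,X),\qquad \rho_{mm'}(A,B)=\rho_{m'}(X,B),\qquad
\mbox{where }X=\mu_{m,m'}(A,B).
\end{equation}

\begin{definition}
An element $z$ of $K$ has \dt{type} $m$ \dt{at} $(A,B)$ if
\[
\lambda_m(A,B)\,z+z\,\rho_m(A,B)\;\le\;A\,z+z\,B .
\]
It has \dt{type} $m$ if this holds for all $A,B\subseteq T$.
\end{definition}

\begin{lemma}\label{lem:types}
\begin{itemize}
\item[(a)] Each $z_g$ has type $m_g$.
\item[(b)] A finite sum of elements of type $m$ has type $m$.
\item[(c)] If $z$ has type $m$ and $z'$ has type $m'$, then $zz'$ has type $mm'$. Moreover,
\begin{equation}\label{eq:middle}
z\,\mu_{m,m'}(A,B)\,z'\;\le\;A\,zz'+zz'\,B .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
For (a), the set of $x$ with $x[z_g]\le Az_g+z_gB$ contains $\{0\}\times A$ and $\{1\}\times B$. It
is closed because the clauses are valid. Part (b) is distributivity.

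For (c), put $G=Azz'+zz'B$. The stages (\ref{eq:stages}) satisfy
\[
zX_{k+1}z'\;\le\;(Az+zX_k)z'+z(X_kz'+z'B)\;=\;G+zX_kz'.
\]
This proves (\ref{eq:middle}) by induction on $k$. For $X=\mu_{m,m'}(A,B)$ we now have
$\lambda_m(A,X)zz'\le(Az+zX)z'\le G$ and $zz'\rho_{m'}(X,B)\le z(Xz'+z'B)\le G$. Apply
(\ref{eq:mult}).
\end{proof}

\subsection{Iteration}

The next lemma is the essential step. A token in the middle of $z^+$ may need to travel in both
directions. We use an outer induction on the number of winning tokens to handle some of them, until
the rest can be moved in a single direction. Those are then handled by one induction axiom.

\begin{lemma}\label{lem:star}
If $e$ is an idempotent summary and $z$ has type $e$, then $z^+$ has type $e$.
\end{lemma}
\begin{proof}
Write $\lambda,\rho,\mu$ for $\lambda_e,\rho_e,\mu_{e,e}$. We first note that, for any $A,B$ and
$W=\mu(A,B)$,
\begin{equation}\label{eq:idem}
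\mu(A,W)=W=\mu(W,B),\qquad\lambda(A,B)=\lambda(A,W),\qquad\rho(A,B)=\rho(W,B).
\end{equation}
The last two equations are (\ref{eq:mult}) with $ee=e$. For the first two, take a word $w$ with
summary $e$, and apply Lemma~\ref{lem:glue} to both bracketings of $www$. It shows that
$\cl_{www}(A,B)$ has the tokens $W$ at both inner boundaries between the copies of $w$. Its
restrictions to the first two and the last two copies are $\cl_{ww}(A,W)$ and $\cl_{ww}(W,B)$. Their
middle sets are $\mu(A,W)$ and $\mu(W,B)$, as required.

Put $G=Az^++z^+B$. We prove, for all $A$ and $B$, the claim
\begin{equation}\label{eq:claim}
z^+\,W\,z^+\;\le\;G,\qquad\mbox{where }W=\mu(A,B).
\end{equation}
The claim at $(A,B)$ implies that $z^+$ has type $e$ at $(A,B)$, because (\ref{eq:idem}) and the type
of $z$ give
\[
\begin{array}{lclcl}
\lambda(A,B)z^+&=&\lambda(A,B)z+\lambda(A,W)zz^+&\le&(Az+zB)+(Az+zW)z^+\;\le\;G,\\[2pt]
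z^+\rho(A,B)&=&z\rho(A,B)+z^+z\rho(W,B)&\le&(Az+zB)+z^+(Wz+zB)\;\le\;G.
\end{array}
\]
We prove (\ref{eq:claim}) by induction on the cardinality of $\mu(A,B)$.

\smallskip\noindent\emph{Step 1: tokens covered by the induction hypothesis.}
Let $X_0\subseteq X_1\subseteq\cdots$ be the stages of $W$. By monotonicity and (\ref{eq:idem}), the
sets $\mu(X_j,B)$ and $\mu(A,X_j)$ are contained in $W$, and they equal $W$ once $X_j=W$. Let $k$ be
least such that $\mu(X_k,B)=W$ or $\mu(A,X_k)=W$.

For $j<k$ both sets are strictly smaller than $W$. So by the induction hypothesis $z^+$ has type $e$
at $(X_j,B)$ and at $(A,X_j)$. Therefore
\[
z^+X_{j+1}z^+\;\le\;(Az^++z^+X_j)z^++z^+(X_jz^++z^+B)\;\le\;G+z^+X_jz^+ .
\]
Writing $X$ for $X_k$, we obtain
\begin{equation}\label{eq:X}
z^+Xz^+\le G .
\end{equation}

\noindent\emph{Step 2: moving the other tokens in one direction.}
Assume $\mu(X,B)=W$. The case $\mu(A,X)=W$ is the mirror image, and uses the other induction axiom.
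Applying (\ref{eq:idem}) to $(A,B)$ and to $(X,B)$ shows that
\[
\mu(A,B)=\mu(A,W)=\mu(X,B)=\mu(X,W)=W .
\]
So (\ref{eq:middle}), for the product of $z$ with itself, gives
\begin{equation}\label{eq:local}
zWz\;\le\;A'zz+zzB'\qquad\mbox{for all }A'\in\{A,X\},\ B'\in\{B,W\}.
\end{equation}
Let $Y=z^+zWz+z^+Xz^+$. Then
\[
\begin{array}{llll}
Yz&\le\;z^+(Xzz+zzW)z+z^+Xz^+&\le\;Y&\mbox{by (\ref{eq:local}) with $(X,W)$},\\[2pt]
Y&\le\;z^+(Xzz+zzB)+z^+Xz^+&\le\;G&\mbox{by (\ref{eq:local}) with $(X,B)$, and (\ref{eq:X})}.
\end{array}
\]
The induction axiom yields $z^+zWz^+\le Yz^*\le Y\le G$.

\smallskip\noindent\emph{Step 3: the first block.}
Using (\ref{eq:local}) with $(A,B)$ and with $(A,W)$,
\[
zWz^+\;=\;zWz+zWzz^+\;\le\;(Azz+zzB)+(Azz+zzW)z^+\;\le\;G+z^+zWz^+\;\le\;G .
\]
Since $z^+Wz^+=zWz^++z^+zWz^+$, this proves (\ref{eq:claim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:token}]
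Let $\varphi$ map a word to the pair consisting of its summary and its image in the syntactic
semigroup of $L$. For each $s$ in the image of $\varphi$, define regular expressions
\[
E^0_s=\sum_{\varphi(g)=s}g,\qquad
E^{k+1}_s=E^k_s+\sum_{s's''=s}E^k_{s'}E^k_{s''}+
\begin{cases}(E^k_s)^+&\mbox{if }ss=s,\\0&\mbox{otherwise.}\end{cases}
\]
By Lemmas~\ref{lem:types} and~\ref{lem:star}, the value of $E^k_s$ in $K$ has as its type the first
component of $s$. By (FF) there is an $h$ such that each $E^h_s$ denotes $\varphi^{-1}(s)$. Hence
$c=\sum_{s\in\varphi(L)}E^h_s$ in $K$, by (K1).

For $s\in\varphi(L)$ with first component $m$, the assumption says
$\Init\subseteq\lambda_m(\emptyset,\Fin)$. So $\Init\cdot E^h_s\le E^h_s\cdot\Fin$. Summing over $s$
completes the proof.
\end{proof}

\section{Completeness of BiKAT}\label{sec:complete}

We prove Theorem~\ref{thm:main}. The implications (c)$\imp$(a)$\imp$(b) are immediate, so we must show
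(b)$\imp$(c). Reversing products preserves the axioms of BiKAT, and taking converses preserves
relational models. This symmetry preserves the forms (HL) and (HU), exchanges (HF) with (HB), and
exchanges forward with backward judgments. We may therefore assume that $J$ is $\jfw{c}{d}{R}{S}$.

Fix a BiKAT with havoc and an interpretation satisfying $H$. We omit the embedding brackets.

\subsection{The Token System of an Entailment}

A \dt{joint atom} $\gamma$ is an atom over all three kinds of primitive tests. Write $\gamma^L$ and
$\gamma^R$ for its left and right unary parts. Call $\gamma$ \dt{admissible} unless it implies
$P\land\neg Q$ for some hypothesis (HL) with $a=1$. Inadmissible atoms equal $0$ in the algebra. From
now on $\gamma,\gamma'$ range over admissible atoms, so each assertion is the sum of the $\gamma$ that
imply it.

\paragraph{Left steps.}
The letters of $\Gamma$ are the triples $(\pi,a,\pi')$ and $(\pi,1,\pi)$, where $\pi,\pi'$ are left
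atoms and $a$ is a primitive left action. The element $z_g$ is the product of the three components of
$g$. Encode the guarded string $\pi_0a_1\pi_1\ldots a_n\pi_n$ as the word
\begin{equation}\label{eq:word}
g_0g_1\ldots g_n,\qquad g_0=(\pi_0,1,\pi_0),\quad g_i=(\pi_{i-1},a_i,\pi_i).
\end{equation}
The encodings of the guarded strings of $c$ form a regular language $L\subseteq\Gamma^+$. By (K2),
any regular expression for $L$ evaluates to $c$.

For $g=(\pi,a,\pi')$, write $\gamma\to_g\gamma'$ if
\begin{itemize}
\item $\gamma^L=\pi$, $\gamma'^L=\pi'$ and $\gamma^R=\gamma'^R$, and
\item no hypothesis (HL) for $a$ has $\gamma$ implying $P$ and $\gamma'$ implying $\neg Q$.
\end{itemize}
For $g=(\pi,1,\pi)$, write $\gamma\to_g\gamma'$ if $\gamma=\gamma'$ and $\gamma^L=\pi$. When
$\gamma\to_g\gamma'$ fails we have $\gamma z_g\gamma'=0$, by Boolean algebra, (LRC) or (HL).

\paragraph{Right steps.}
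A \dt{column} is a sequence $\gamma_0b_1\gamma_1\ldots b_k\gamma_k$, $k\ge0$, of admissible atoms and
primitive right actions, such that all the $\gamma_j^L$ are equal and no step violates a hypothesis
(HU). It is a column \dt{of} $f$ if $\gamma_0^Rb_1\ldots b_k\gamma_k^R$ is a guarded string of $f$.

Take a complete deterministic automaton for the guarded strings of $d$. It has an initial state
$q_0$, transitions $\delta(q,\beta,b)$ for right atoms $\beta$ and right actions $b$, and a predicate
``$q$ accepts $\beta$'' that is applied to the last atom. Add a new state $\bot$, which accepts
nothing and has only transitions to itself.

Let $D_{q,q'}$ be a regular expression, in the products $\beta b$, for the sequences that take $q$ to
$q'$. Put $D_q=D_{q_0,q}$ for $q\ne\bot$, and $D_\bot=\hav$. By (K1) and (K2),
\begin{equation}\label{eq:D}
1\le D_{q_0},\qquad D_qD_{q,q'}\le D_{q'},\qquad D_q\,\beta\le d\ \mbox{ if $q$ accepts $\beta$}.
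\end{equation}

\paragraph{Tokens and clauses.}
A token is a pair $(q,\gamma)$, interpreted as $D_q\,\gamma\,\top$. The \dt{tokens of} a column
\dt{from} $q$ are the pairs $(q_j,\gamma_j)$, where $q_j$ is the state reached from $q$ after the
first $j$ steps. Define
\[
\Init=\{(q_0,\gamma)\mid\gamma\mbox{ implies }R\},\qquad
\Fin=\{(q,\gamma)\mid q\mbox{ accepts }\gamma^R\mbox{ and }\gamma\mbox{ implies }S\}.
\]
By (\ref{eq:D}),
\begin{equation}\label{eq:ends}
R\le\Init\qquad\mbox{and}\qquad\Fin\le d\,S\,\top .
\end{equation}
Each letter $g$ has the \dt{horizontal} clauses
\[
(0,(q,\gamma))\lhd\{(1,(q,\gamma'))\mid\gamma\to_g\gamma'\},\qquad
(1,(q,\gamma'))\lhd\{(0,(q,\gamma))\mid\gamma\to_g\gamma'\}.
\]
At each of its ends $i\in\{0,1\}$ it also has the \dt{vertical} clause
$(i,(q,\gamma))\lhd\{i\}\times C$, for $C\subseteq T$, in either of the following cases.
\begin{itemize}
\item[(VF)] For some hypothesis (HF), $\gamma$ implies $P$, and every column of $f$ that starts with
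$\gamma$ and ends in $Q$ has one of its tokens from $q$ in $C$.
\item[(VB)] For some hypothesis (HB), $\gamma$ implies $Q$, and every column of $f$ that starts in $P$
and ends with $\gamma$ has one of its tokens from $\bot$ in $C$.
\end{itemize}

\begin{lemma}\label{lem:valid}
All these clauses are valid.
\end{lemma}
\begin{proof}
Both $D_q$ and $\top$ commute with $z_g$. So
\[
D_q\gamma\top z_g\;=\;D_q\gamma z_g\top\;=\sum_{\gamma\to_g\gamma'}D_q\gamma z_g\gamma'\top
\;\le\sum_{\gamma\to_g\gamma'}z_gD_q\gamma'\top .
\]
The other horizontal clause is symmetric.

For a vertical clause it suffices to show $D_q\gamma\top\le C$. Let $\Lambda$ be the star of the sum
of the primitive right actions, so $\Lambda\le\top$. Let $Z$ be the sum of the inadmissible atoms and
of the steps $\gamma_1b\gamma_2$ that are not columns. Then $Z=0$, by (HL), (HU) and (LRC).

In case (VF), consider guarded strings over all the primitive tests and the right actions. A guarded
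string of $\gamma fQ$ either contains a summand of $Z$, or is a column with a token in $C$. So (K2)
gives
\[
\gamma fQ\;\le\;\Lambda Z\Lambda+\sum_{(q',\gamma')\in C}D_{q,q'}\,\gamma'\,\Lambda .
\]
Since $\gamma\le\gamma P\le\gamma fQ\top$, we get from (\ref{eq:D}) that
$D_q\gamma\top\le D_q\gamma fQ\top\le\sum_{(q',\gamma')\in C}D_{q'}\gamma'\top$.

In case (VB), the same argument gives
$Pf\gamma\le\Lambda Z\Lambda+\sum_{(\bot,\gamma')\in C}\Lambda\gamma'\Lambda$. Since
$\gamma\le Q\gamma\le\top Pf\gamma$, we get
$D_q\gamma\top\le\top Pf\gamma\top\le\sum_{(\bot,\gamma')\in C}\top\gamma'\top\le C$.
\end{proof}

\subsection{Countermodels}

A \dt{refutation} consists of a word $g_0\ldots g_n\in L$ as in (\ref{eq:word}) and sets
$N_0,\ldots,N_n\subseteq T$. We require
\begin{itemize}
\item[(N0)] $N_0\cap\Init\ne\emptyset$ and $N_n\cap\Fin=\emptyset$.
\end{itemize}
For every $i$ and $(q,\gamma)\in N_i$ we also require the following.
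\begin{itemize}
\item[(N1)] $\gamma^L=\pi_i$. If $i<n$, then $\gamma\to_{g_{i+1}}\gamma'$ for some
$(q,\gamma')\in N_{i+1}$. If $i>0$, then $\gamma'\to_{g_i}\gamma$ for some $(q,\gamma')\in N_{i-1}$.
\item[(N2)] For each hypothesis (HF) with $\gamma$ implying $P$, some column of $f$ starts with
$\gamma$, ends in $Q$, and has all its tokens from $q$ in $N_i$.
\item[(N3)] For each hypothesis (HB) with $\gamma$ implying $Q$, some column of $f$ starts in $P$,
ends with $\gamma$, and has all its tokens from $\bot$ in $N_i$.
\end{itemize}

\begin{lemma}\label{lem:noref}
If there is no refutation, then $H$ derives $J$.
\end{lemma}
\begin{proof}
We check the assumption of Theorem~\ref{thm:token}. Suppose that for some $w=g_0\ldots g_n\in L$, a
token of $\Init$ at the left end is outside $\cl_w(\emptyset,\Fin)$. Let $N_i$ be the set of tokens
outside this closure at the right end of $g_i$.

The first horizontal clause of $g_0$ puts the given token in $N_0$, and $N_n$ avoids $\Fin$ by
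definition of the closure. This is (N0). The horizontal clauses give (N1). If (N2) or (N3) failed for
$(q,\gamma)\in N_i$, the vertical clause with $C=T\setminus N_i$ would put that token in the closure.
So we have a refutation, which is a contradiction.

Theorem~\ref{thm:token} therefore applies, by Lemma~\ref{lem:valid}. With (\ref{eq:ends}) it gives
\[
R\,c\;\le\;\Init\cdot c\;\le\;c\cdot\Fin\;\le\;c\,d\,S\,\top .
\]
The BiKAT and the interpretation were arbitrary, so $H$ derives $J$.
\end{proof}

\begin{lemma}\label{lem:model}
If there is a refutation, then $J$ fails in a finite relational model of $H$.
\end{lemma}
\begin{proof}
The left states are $0,\ldots,n$. State $i$ has atom $\pi_i$, and the only transitions are the
$a_i$-steps from $i-1$ to $i$.

A \dt{row} is a tuple $y=(q,\gamma_0,\ldots,\gamma_n)$ with $(q,\gamma_i)\in N_i$ for all $i$ and
$\gamma_{i-1}\to_{g_i}\gamma_i$ for $i>0$. By (N1), each token in each $N_i$ occurs at position $i$ of
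some row. The right states are the rows. The right atom of $y$ is the common value of the
$\gamma_i^R$, and the bitests at $(i,y)$ are given by $\gamma_i$. Thus the joint atom of $(i,y)$ is
$\gamma_i$.

Consider a row with state $q$ and right atom $\beta$, and another with state $q'$ and right atom
$\beta'$. There is a $b$-step from the first to the second if $\beta b\beta'$ violates no hypothesis
(HU), and either $q=\bot$ or $q'=\delta(q,\beta,b)$.

The hypotheses (HL) hold because rows consist of admissible atoms linked by $\to_g$. The hypotheses
(HU) hold by construction. For (HF), suppose $P$ holds at $(i,y)$, and take the column given by (N2).
Represent its first token by $y$, and each later token by a row that has this token at position $i$.
These rows form a path of $f$ from $y$ to some $y'$, and $Q$ holds at $(i,y')$. For (HB), take the
column given by (N3). Represent its last atom by $y$, and each earlier atom by a row with state
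$\bot$ that has this atom at position $i$. These rows form the required path into $y$.

Finally, take a row $y_0$ whose token at position $0$ is in $\Init$. Then $R$ holds at $(0,y_0)$, and
$c$ relates $0$ to $n$. Paths from $y_0$ never reach a row with state $\bot$, so they follow
$\delta$. Any path of $d$ from $y_0$ thus ends in a row $y$ whose state accepts its right atom. Since
$N_n\cap\Fin=\emptyset$, the assertion $S$ fails at $(n,y)$. Hence $J$ fails.
\end{proof}

Lemmas~\ref{lem:noref} and~\ref{lem:model} give (b)$\imp$(c), which completes the proof of
Theorem~\ref{thm:main}. They also show that $H$ entails $J$ exactly when there is no refutation.

\subsection{Arbitrary Premises}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We treat forward premises; backward ones are symmetric.

(a)$\imp$(b). In a relational model of (\ref{eq:names}), the bitests $B_s$ propagate along each left
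run of $c$ from $P$. So the original premise holds. Hence $\Phi^\sharp$ entails $J$, and
Theorem~\ref{thm:main} applies.

(b)$\imp$(c). Take a modal BiKAT satisfying $\Phi$, and a premise $\jfw{c}{f}{P}{Q}$. Let $c_s$ be an
expression for the paths from $\mathit{in}$ to $s$ in the automaton for $c$. By (K1) we have
$1\le c_{\mathit{in}}$, $c_{\mathit{out}}=c$, and $c_s\ell\le c_{s'}$ for each transition. Interpret
$B_s$ as $\Cod(P;c_s)$. The first modal axiom gives $P;c_s;\neg B_s=0$. It follows that
$P;\neg B_{\mathit{in}}=0$. It also follows that $P;c_s;\ell;\neg B_{s'}=0$, and then
$B_s;\ell;\neg B_{s'}=0$ by the same axiom. The second modal axiom turns the premise into
$B_{\mathit{out}}\le f;Q;\top$. So $\Phi^\sharp$ holds, and therefore $J$ does.

(c)$\imp$(a). Relational models are modal.
\end{proof}

\section{Complexity and Limits}\label{sec:limits}

A \dt{tiling instance} consists of a finite set $\Theta$ of tiles, horizontal and vertical
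compatibility relations on $\Theta$, and tiles $\theta_0,\theta_1$. A \dt{solution} is a compatible
labelling of a finite rectangle, with $\theta_0$ at the lower left and $\theta_1$ at the upper right.
Existence of a solution is $\Sigma^0_1$-complete. Existence of a solution of width $2^n$, with $n$
given in unary, is EXPSPACE-complete. These are standard tiling problems~\cite{Boas}; the usual
boundary conditions can be enforced from the two corners by special border tiles.

\subsection{Deciding $\forall\exists$ Entailment}

\begin{theorem}\label{thm:complexity}
For $\Phi$ and $J$ as in Theorem~\ref{thm:general}, deciding whether $\Phi$ entails $J$ is
EXPSPACE-complete. Hardness holds already for forward premises whose programs are primitive actions
or $\skipc$.
\end{theorem}
\begin{proof}
Naming takes polynomial time and preserves entailment, so assume that the premises are basic. By
symmetry assume that $J$ is forward. There are exponentially many joint atoms and automaton states,
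and hence exponentially many tokens. Guess a refutation one position at a time, keeping $N_{i-1}$,
$N_i$, the current letter, and a state of an automaton for $L$. Conditions (N0) and (N1) are local.
Conditions (N2) and (N3) are reachability problems in graphs of exponential size. So non-entailment is
in nondeterministic exponential space, and Savitch's theorem gives the upper bound.

For hardness, take a tiling instance and a number $n$. Use one left action $a$ and one right action
$b$. The left tests name a tile and the $n$ bits of a counter $k$. The primitive bitests are the $n$
bits of a counter $j$ and a flag $F_\theta$ for each tile. Polynomially many premises
$\jfw{a}{\skipc}{P}{Q}$ and $\jfw{\skipc}{\skipc}{P}{Q}$ express the following.
\begin{itemize}
\item Each left state has exactly one tile, and $a$ increments both counters modulo $2^n$.
\item An $a$-step from $k\ne2^n-1$ leads to a horizontally compatible tile.
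\item An $a$-step from $F_\theta\land j\ne2^n-1$ leads to $F_\theta$.
\item An $a$-step from $F_\theta\land j=2^n-1$ leads to a tile that may be placed above $\theta$.
\end{itemize}
Add the premises $\jfw{\skipc}{b}{\theta}{F_\theta\land j=0}$ for all $\theta$. The conclusion is
\[
\jfw{a^*;(\theta_1\land k=2^n-1)}{\skipc}{(\theta_0\land k=0)}{\mathit{false}} .
\]

In a countermodel, the offending left run lists the tiles of a rectangle of width $2^n$, line by
line. At each position the added premises supply a right state with $F_\theta\land j=0$. This forces
vertical compatibility with the tile $2^n$ steps later. So the run is a solution.

Conversely, take the positions of a solution as both the left and the right states. Let $a$ be the
successor relation and let $b$ relate all pairs. At $(i,y)$ put $j=(i-y)\bmod2^n$, and let $F_\theta$
hold if $y\le i<y+2^n$ and position $y$ has tile $\theta$. This is a countermodel. Since EXPSPACE is
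closed under complement, hardness follows.
\end{proof}

\subsection{No Complete Calculus for $\forall\forall$ Entailment}

The next result is a routine tiling reduction. It shows that the restriction to unary tests in (HU)
cannot be dropped.

\begin{theorem}\label{thm:undec}
Entailment between $\forall\forall$ judgments is $\Pi^0_1$-complete. So no sound, recursively
enumerable proof system is complete for it. Entailment of forward judgments from basic hypotheses
becomes $\Pi^0_1$-hard if (HU) may contain bitests.
\end{theorem}
\begin{proof}
A countermodel to a $\forall\forall$ entailment can be restricted to the states on the two offending
runs. So non-entailment is semi-decidable.

For hardness, use one primitive bitest per tile. Take $\forall\forall$ premises saying that exactly
one tile holds at each pair, that left $a$-steps respect horizontal compatibility, and that right
$b$-steps respect vertical compatibility. In any model, a left path and a right path span a
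compatibly labelled rectangle. Conversely, every such rectangle is a model. So
$\jall{a^*}{b^*}{\theta_0}{\neg\theta_1}$ is entailed exactly when there is no solution.

For the last claim, add a left test $p$ and the hypothesis $\eml{p}\le\emr{b^*};\theta_1;\top$. Take
the conclusion $\jfw{a^*;p}{\skipc}{\theta_0}{\mathit{false}}$. A countermodel again yields a solution.
A solution yields a countermodel, with $p$ true only at the last left state.
\end{proof}

\subsection{Left-to-Right Rules Are Incomplete}\label{sec:stair}

A \dt{staircase} in a relational model is a set $\mathcal D\subseteq\Sigma\times\Sigma'$ that is closed
under left steps. Say that $\jfw{c}{d}{P}{Q}$ \dt{holds on} $\mathcal D$ if, whenever
$(\sigma,\sigma')\in\mathcal D$ satisfies $P$ and $\sigma c\tau$, there is a path of $d$ from
$\sigma'$ to some $\tau'$ such that $\tau Q\tau'$ and $(\tau,y)\in\mathcal D$ for every state $y$ on
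the path. A right state found at one point of the left run is then available at all later points, but
need not be available at earlier ones.

\begin{proposition}\label{prop:stair}
No system of rules that is sound on staircases derives the entailment of Example~\ref{eg:twice}. This
applies to the rules \textsc{eSeq}, \textsc{eIf}, \textsc{eWh}, \textsc{eWhL}, \textsc{eDisj} and
\textsc{eConseq} of~\cite{BiKAT}, together with replacement of programs by KAT-equivalent ones.
\end{proposition}
\begin{proof}
The rules for sequence and loops concatenate right paths obtained at successive points of the left
run. Closure under left steps keeps the earlier paths within $\mathcal D$. The rules for conditionals,
disjunction and consequence select a premise according to the initial pair. KAT-equivalent programs
have the same paths. So these rules are sound on staircases.

Let $\Sigma=\Sigma'=\{0,1\}$, $a=b=\{(0,1)\}$ and $b'=\emptyset$. Let $P=\{(0,0)\}$, $Q=\{(1,1)\}$ and
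$P'=S=\emptyset$. On the staircase $\mathcal D=\{(0,0),(1,0),(1,1)\}$, all three premises hold and the
conclusion fails.
\end{proof}

The left program has just one run in this model, so advance knowledge of that run would not help.

\section{Discussion}\label{sec:discuss}

\subsection{Automation}

Suppose we are given concrete programs and a finite set of relational predicates. Take as premises
the true simulation judgments, over those predicates, about the primitive commands. Add any available
simulation specifications of procedures or larger fragments. Theorem~\ref{thm:complexity} decides
whether the goal follows from this information, and no alignment has to be supplied. If the goal
follows, our proof constructs an equational derivation. If it does not, a refutation gives a finite
abstract countermodel, so more information about the programs is needed.

The results are propositional. They do not decide the truth of judgments about concrete programs, and
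by Theorem~\ref{thm:undec} they cannot be extended to arbitrary relational $\forall\forall$ facts about
right actions. The derivations we construct are large, and we make no claim about practical
performance.

\subsection{Related Work}

\paragraph{Relational logics.}
BiKAT and the reduction of simulation to inequalities with havoc are due to Antonopoulos et
al.~\cite{BiKAT}. The closest completeness results are those of Nagasamudram et al.~\cite{NBN}, who
prove alignment completeness and Cook completeness for a forward logic. Hyper Hoare logic~\cite{HHL}
is complete for a larger class of properties. These results concern interpreted programs with
expressive assertions. Ours concerns what follows from given premises, as in the work of
Kozen~\cite{Kozen00} and of Kozen and Tiuryn~\cite{KT} on unary logic.

Beutner and Finkbeiner search for alignments and witnesses by solving games over predicate
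abstractions~\cite{BFCAV}. They also show that prophecy variables make a game method complete for
$\forall^*\exists^*$ HyperLTL on finite systems~\cite{BFCSF}. In those games the runs only advance.
Example~\ref{eg:twice} exhibits a different obstacle, which arises when commands are known only by
their specifications.

\paragraph{Kleene algebra with hypotheses.}
Hypotheses of the form $x=0$ can be eliminated~\cite{Cohen,KozenSmith}. Other classes and general
reduction methods are studied in~\cite{DKPP,PRW,CK}, and top elements in~\cite{ZAG,PW}. We do not know
of a result there that covers the two-way hypotheses of Theorem~\ref{thm:token}. Kleene algebra with
commutativity conditions is undecidable~\cite{Kuz,AZG}, and is decidable exactly for transitive
conditions~\cite{XZWK}. The conditions imposed by (LRC) are not transitive, so those positive results
do not apply to BiKAT.

\paragraph{Techniques.}
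Our summaries are versions of Shepherdson's tables~\cite{Shep}; two-way alternating automata were
studied in~\cite{LLS}. Factorization forests have been used to translate two-way transducers into
expressions~\cite{DGK}. What is needed here in addition is a derivation from the induction axioms,
which is Lemma~\ref{lem:star}. Refutations and rows are a form of the quasimodels used for products of
modal logics, and staircases resemble expanding products~\cite{GKWZ}. The lower bound in
Theorem~\ref{thm:complexity} follows a pattern familiar from logics of knowledge and time~\cite{HV}.

\subsection{Future Work}

We do not know whether names, or the modal operations, can be avoided when premises have loops on the
left. It also remains to treat shared primitives beyond Remark~\ref{rem:sorts}, several existentially
quantified runs, and nonterminating runs. Finally, it would be useful to find a small set of
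Hoare-style rules with the power of Theorem~\ref{thm:general}. By Proposition~\ref{prop:stair}, at least
one of them must be unsound on staircases.

\end{document}
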